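\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\vv}{\bm v}
\newcommand{\ww}{\bm w}
\newcommand{\uu}{\bm u}
\newcommand{\ee}{\bm e}
\newcommand{\nn}{\bm n}
\newcommand{\mm}{\bm m}
\newcommand{\xxi}{\bm\xi}
\newcommand{\Id}{\mathbb I}
\newcommand{\cV}{\mathcal V}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\bO}{\overline\Omega}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\rr}{\rho_{\rm ref}}
\newcommand{\ph}{\phi_{\rm ref}}
\newcommand{\ext}{{\rm ext}}
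\newcommand{\MCh}{M_{\rm Ch}}
\newcommand{\step}[1]{\medskip\noindent{\it #1}.}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE\bf The Chandrasekhar threshold for compressible\\[.2em] self-gravitating multipolar fluids}

\bigskip\bigskip
{\small\bf Abstract}

\smallskip
\begin{minipage}{34em}\small
We study the Eulerian model of Mielke, Roub\'\i\v cek, and Stefanelli for an
inhomogeneous self-gravitating fluid with second-gradient viscosity. Global
weak solutions were known for pressures growing like $\varrho^\gamma$ with
$\gamma>2$. We obtain them for $\gamma>4/3$, and for $\gamma=4/3$ up to and
including the Chandrasekhar mass. The material data may be discontinuous.
This range is optimal. For a polytrope in a ball and any $\gamma\ge1$ and mass
outside the range, some initial data admit no global weak solution. For
$\gamma$ equal to or slightly below $4/3$, every weak solution with
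sufficiently negative energy and no angular momentum collapses in finite
time. This last result needs no symmetry of the solution, and it holds in
balls and in generic smooth domains.
\end{minipage}
\end{center}

\section{Introduction}

A planet or a star resists its own gravity through the stiffness of its
material. If a fixed mass is squeezed into a region of diameter $R$, its
gravitational energy is of order $-1/R$, while a pressure
$p\sim\varrho^\gamma$ stores an energy of order $R^{-3(\gamma-1)}$. The two
balance at $\gamma=4/3$, where the outcome depends on the total mass
\cite{Cha}. Viscosity does not enter this comparison. It does limit the speed
at which the material yields, so a strong enough viscosity might postpone a
collapse forever.

Mielke, Roub\'\i\v cek, and Stefanelli \cite{MRS} describe the gravitational
differentiation of planets by a compressible fluid in a fixed domain. Its
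material properties are carried by the return mapping, and its viscous stress
contains a second-gradient (multipolar) term with exponent $q>3$. Their main
result \cite[Thm.~5.2]{MRS} provides global weak solutions and their energy
balance, provided that the stored energy satisfies
\begin{equation}\label{old}
\ph(X,J)\ge\epsilon J^{-\alpha}
\end{equation}
with $\alpha>1$. Here $J$ is the Jacobian of the deformation, and the
corresponding adiabatic exponent is $\gamma=1+\alpha>2$. Our aim is to find
the optimal form of this hypothesis.

The static side of the question is classical. The critical mass is determined
by the best constant in an inequality between gravitational and internal
energy, see \cite{LO,LY}.

On the dynamic side, the analysis of compressible multipolar fluids goes back
to Ne\v cas, Novotn\'y, and \v Silhav\'y \cite{NNS}. Sharp material interfaces
are treated under a stick boundary condition in \cite{Rou}, and thermal
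effects and accretion are modelled in \cite{RS}. For homogeneous
self-gravitating fluids with Newtonian viscosity, global weak solutions are
known for $\gamma>3/2$, see \cite{DFPS,KS}. Without gravity, two recent
preprints reach $\gamma>4/3$ \cite{HPZ} and $\gamma>9/8$ \cite{LZ}. Collapse
is known for particular spherically symmetric solutions of the inviscid
equations \cite{GW,GHJ}, including white dwarfs slightly above the
Chandrasekhar mass \cite{CL}. For overdamped models of Keller--Segel type it
follows from virial identities \cite{BCL,Nag}. We know of no earlier collapse
result for multipolar fluids.

We prove the following.
\begin{itemize}
\item Global weak solutions exist if \eqref{old} holds with $\alpha>1/3$. For
$\alpha=1/3$ they exist up to and including the Chandrasekhar mass. The
material data need only be measurable (Theorem~\ref{thm-ex}). For constant
viscosities and more regular data, weak solutions are unique
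(Theorem~\ref{thm-un}).
\item For critical and slightly softer materials, \emph{every} weak solution
with sufficiently negative energy and no angular momentum collapses in finite
time (Theorem~\ref{thm-col}). For these materials, global solvability is
equivalent to a lower bound on the potential energy (Theorem~\ref{thm-dich}).
\item For a polytrope $p=a\varrho^\gamma$, $\gamma\ge1$, in a ball, global
weak solutions exist for all data if and only if either $\gamma>4/3$, or
$\gamma=4/3$ and the mass is at most the Chandrasekhar mass
(Theorem~\ref{thm-poly}).
\end{itemize}
Thus the existence theorem of \cite{MRS} is true for every $\alpha>1/3$ and
false for every $\alpha\in(0,1/3]$.

The existence part combines the classical inequality with the semi-Galerkin
strategy of \cite{MRS}. The main novelty is the collapse. The dilation field
behind the usual virial identity is not tangent to the boundary, and mass may
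concentrate at several moving points, arbitrarily close to each other and to
the boundary. We construct tangent fields whose strain is at most the identity
and equals the identity exactly at these points. Absorbing the localization
error by a term of favourable sign is an idea of Ogawa and Tsutsumi \cite{OT}
for the Schr\"odinger equation. Test fields adapted to the density also
appear, for a different purpose, in \cite{HPZ}. Our collapse results do not
cover all combinations of domain and exponent, see Remark~\ref{rem-open}.

Section~\ref{sec-kin} collects the kinematics, and Section~\ref{sec-mod}
recalls the model and its energetics. Existence and uniqueness are proved in
Section~\ref{sec-an} and collapse in Section~\ref{sec-col}.
Section~\ref{sec-thr} identifies the threshold.

\section{Kinematics at finite strains}\label{sec-kin}

Let $\Omega\subset\R^3$ be a bounded Lipschitz domain with outer normal
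$\nn$. Let $q>3$, $q'=q/(q-1)$, and $I=[0,T]$. We write $\|\cdot\|_r$ for the
norm of $L^r(\Omega)$ and $\ee(\ww)$ for the symmetric part of $\nabla\ww$.
Velocities are taken in
\[
\cV=\{\ww\in W^{2,q}(\Omega;\R^3):\ \ww\cdot\nn=0\ \text{on }\partial\Omega\}.
\]
The entries of $\nabla^2\ww$ are linear combinations of those of
$\nabla\ee(\ww)$. The Sobolev and Poincar\'e inequalities therefore give
\begin{equation}\label{korn}
\begin{aligned}
\|\ww\|_{C^1(\bO)}&\le C\|\ww\|_\cV\le C'\big(\|\nabla\ee(\ww)\|_q+\|\ww\|_2\big),\\
\|\ee(\ww)\|_\infty&\le C\big(\|\nabla\ee(\ww)\|_q+\|\ee(\ww)\|_2\big).
\end{aligned}
\end{equation}

\begin{lemma}[The flow]\label{lem-flow}
Let $\vv\in L^q(I;\cV)$, and let $Y_t$ solve $\partial_tY_t=\vv(t,Y_t)$ with
$Y_0={\rm id}$.
\begin{itemize}
\item[(i)] Each $Y_t$ is a $C^1$-diffeomorphism of $\bO$. Both $Y_t$ and
$Y_t^{-1}$ are bounded in $W^{2,q}$ in terms of $\int_I\|\vv\|_\cV\dd t$. For
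$s\le t$, the map $Y_t\circ Y_s^{-1}$ and its inverse have Lipschitz constant
at most $C_\Omega\exp\int_s^t\|\ee(\vv)\|_\infty$.
\item[(ii)] If $\vv_k\to\vv$ weakly in $L^q(I;\cV)$, then the flows and their
inverses converge in $C(I;C^1(\bO))$.
\item[(iii)] If diffeomorphisms $\Psi_k$ of $\bO$ converge in $C^1$ to a
diffeomorphism $\Psi$, and $g_k\to g$ boundedly a.e., then
$g_k\circ\Psi_k\to g\circ\Psi$ in $L^r(\Omega)$ for all $r<\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
Extend $\vv$ to $\R^3$ by a bounded linear extension operator. Since
$\vv\cdot\nn=0$, the indicator function of $\Omega$ is a stationary
distributional solution of the transport equation. By uniqueness for Lipschitz
fields, $Y_t(\Omega)=\Omega$ up to a null set. Both sets are the interiors of
their closures, so they coincide.

The $W^{2,q}$-bounds follow by differentiating the equation twice in space
(for mollified $\vv$) and using the Gronwall inequality. The Lipschitz bound
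follows from
$\partial_t|\nabla Y_tz|^2=2\,\ee(\vv)\nabla Y_tz\cdot\nabla Y_tz$, because the
inner distance of $\Omega$ is at most $C_\Omega$ times the Euclidean one.

In (ii), the flows are precompact in $C(I;C^1(\bO))$ by the Arzel\`a--Ascoli
theorem. Any limit $Y$ is the flow of $\vv$, since
$\uu\mapsto\int_0^t\uu(s,Y_s(x))\dd s$ is linear and bounded on $L^q(I;\cV)$.
In (iii), the composition operators are uniformly bounded on $L^r$ and
converge on continuous functions.
\end{proof}

A dot denotes the convective derivative $\partial_t+\vv\cdot\nabla$. The
\emph{return mapping} is the solution $\xxi(t)=\xxi_0\circ Y_t^{-1}$ of
$\dot\xxi=0$, $\xxi(0)=\xxi_0$. As in \cite{MRS}, the superscript $\xxi$ means
that $\xxi(t,x)$ is substituted for the material variable $X$. The Jacobian
and the mass density are
\[
J=1/\det\nabla\xxi,\qquad \varrho=\rr^{\xxi}/J .
\]
Thus $J(t,Y_tx)=J(0,x)\det\nabla Y_t(x)$ and $\dot J=J\dv\vv$. The measure
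$\varrho(t)\dd x$ is the image of $\varrho(0)\dd x$ under $Y_t$. In particular,
the mass $M=\int_\Omega\varrho\dd x$ is constant, and the continuity equation
holds in the form
\begin{equation}\label{cont}
\ddt\int_\Omega\varrho\psi\dd x=\int_\Omega\varrho\,(\partial_t\psi+\vv\cdot\nabla\psi)\dd x .
\end{equation}
We extend $\varrho$ by zero outside $\Omega$.

\section{Self-gravitating inhomogeneous viscoelastic fluids}\label{sec-mod}

The system of \cite[Sec.~4]{MRS} reads
\begin{subequations}\label{sys}
\begin{align}
&\varrho\dot\vv=\dv\Big(\nu_1^{\xxi}\ee(\vv)
-\dv\big(\nu_2^{\xxi}|\nabla\ee(\vv)|^{q-2}\nabla\ee(\vv)\big)\Big)-\nabla p-\varrho\nabla V,\\
&\dot\xxi=0,\qquad p=-[\ph^{\xxi}]_J'(J),\\
&V=-G\Phi+V_\ext,\qquad \Phi(t,x)=\int_\Omega\frac{\varrho(t,z)}{|x-z|}\dd z .
\end{align}
\end{subequations}
Here $G>0$, and $V_\ext$ is the Newtonian potential of a given external
density $\varrho_\ext$. On $\partial\Omega$ one imposes $\vv\cdot\nn=0$ and the
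natural boundary conditions of the weak formulation. The viscous forces and
the conservative forces act on $\ww\in\cV$ by
\begin{align*}
\cD(\vv,\ww)&=\int_\Omega\nu_1^{\xxi}\ee(\vv):\ee(\ww)
+\nu_2^{\xxi}|\nabla\ee(\vv)|^{q-2}\nabla\ee(\vv)\cdot\nabla\ee(\ww)\dd x,\\
\cF(\ww)&=\int_\Omega\varrho\nabla V\cdot\ww-p\dv\ww\dd x .
\end{align*}
If $\varrho_\ext=0$, symmetrization gives
\begin{equation}\label{symm}
\cF(\ww)=\frac G2\iint\varrho(x)\varrho(z)
\frac{(\ww(x)-\ww(z))\cdot(x-z)}{|x-z|^3}\dd x\dd z-\int_\Omega p\dv\ww\dd x .
\end{equation}

The kinetic, stored, gravitational, and total energies are $K$, $U$, $-W$, and
$E$, where
\[
K=\int_\Omega\frac\varrho2|\vv|^2\dd x,\quad
U=\int_\Omega\frac{\ph^{\xxi}(J)}J\dd x,\quad
W=\frac G2\int_\Omega\varrho\,\Phi\dd x,\quad E=K+U-W .
\]
The energy-dissipation balance is
\begin{equation}\label{bal}
\ddt\Big(E+\int_\Omega\varrho V_\ext\dd x\Big)+\cD(\vv,\vv)
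=\int_\Omega\varrho\,\partial_tV_\ext\dd x .
\end{equation}
This is the balance of \cite{MRS} with the self-energy of $\varrho_\ext$
removed from both sides.

Let $C_*$ be the best constant in the inequality
\begin{equation}\label{hls}
\frac12\iint\frac{\varrho(x)\varrho(z)}{|x-z|}\dd x\dd z
\le C_*\Big(\int\varrho\dd x\Big)^{2/3}\int\varrho^{4/3}\dd x
\qquad(\varrho\ge0\text{ on }\R^3).
\end{equation}
It is finite by the Hardy--Littlewood--Sobolev and H\"older inequalities, and
$C_*\approx1.092$, see \cite{LO,LY}. The \emph{Chandrasekhar mass} of the law
$p=a\varrho^{4/3}$ is
\[
\MCh(a)=\Big(\frac{3a}{GC_*}\Big)^{3/2}.
\]
Thus $W\le3a\int\varrho^{4/3}\dd x$ holds for all densities of mass $M$ on
$\R^3$ if and only if $M\le\MCh(a)$.

\section{Analysis of the viscoelastic fluid problem}\label{sec-an}

We assume that
\begin{subequations}\label{ass}
\begin{align}
&\rr,\nu_1,\nu_2\ \text{are bounded Borel functions on $\bO$ with positive infima},\\
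&\ph(X,\cdot)\in C^1(0,\infty)\ \text{for all }X,\quad\ph(\cdot,J)\ \text{is Borel for all }J,\\
&\ph\text{ and }[\ph]_J'\ \text{are bounded on compact subsets of }\bO\times(0,\infty),\\
&\varrho_\ext\in H^1(0,T;L^2(\R^3))\ \text{for all $T$, with support in a fixed bounded set},\\
&\vv_0\in L^2(\Omega;\R^3),\quad \xxi_0\in C^1(\bO;\bO),\quad\det\nabla\xxi_0>0\ \text{on }\bO .
\end{align}
\end{subequations}
In particular $V_\ext\in H^1(I;H^2(\Omega))\subset H^1(I;C(\bO))$. No growth or
convexity of $\ph$ is required at this point.

\begin{definition}[Weak solutions]\label{def}
A pair $(\vv,\xxi)$ is a weak solution of \eqref{sys} on $I$ if
$\vv\in C_{\rm w}(I;L^2(\Omega;\R^3))\cap L^q(I;\cV)$, $\vv(0)=\vv_0$,
$\xxi(t)=\xxi_0\circ Y_t^{-1}$, and the momentum $\mm=\varrho\vv$ belongs to
$W^{1,q'}(I;\cV^*)$ and satisfies, a.e.\ in $I$,
\begin{equation}\label{weak}
\langle\partial_t\mm,\ww\rangle=\int_\Omega\varrho\,\vv\otimes\vv:\ee(\ww)\dd x
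-\cD(\vv,\ww)-\cF(\ww)\qquad\text{for all }\ww\in\cV .
\end{equation}
A weak solution on $[0,T_*)$ is a weak solution on each $[0,T]$ with $T<T_*$.
It is \emph{maximal} if it has no proper extension, and \emph{global} if
$T_*=\infty$.
\end{definition}

By mollification in time, every $\ww\in W^{1,1}(I;L^2)\cap L^q(I;\cV)$ is an
admissible test field, in the sense that
\begin{equation}\label{weak2}
\ddt\int_\Omega\mm\cdot\ww\dd x=\int_\Omega\mm\cdot\partial_t\ww
+\varrho\,\vv\otimes\vv:\ee(\ww)\dd x-\cD(\vv,\ww)-\cF(\ww).
\end{equation}
This contains the integral identity of \cite[Def.~5.1]{MRS}. Conversely, if
$\partial\Omega$ is smooth, then smooth tangent fields are dense in $\cV$. In
that case every solution in the sense of \cite{MRS} with finite dissipation
satisfies Definition~\ref{def}.

\begin{theorem}[Existence]\label{thm-ex}
Let \eqref{ass} hold. Then:
\begin{itemize}
\item[(i)] There is a maximal weak solution. If $\xxi_0\in W^{2,r}$ with
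$3<r\le q$, then $\xxi\in C_{\rm w}(I;W^{2,r})$ for every $T<T_*$.
\item[(ii)] For every weak solution, $E$ is absolutely continuous and
\eqref{bal} holds.
\item[(iii)] If a maximal solution has $T_*<\infty$, then $U-W\to-\infty$ as
$t\to T_*$.
\item[(iv)] Every maximal solution is global if, for some $a>0$ and $C$,
\begin{equation}\label{coer}
\ph(X,J)\ge3a\,\rr(X)^{4/3}J^{-1/3}-C(1+J)\quad\text{and}\quad M\le\MCh(a).
\end{equation}
In particular, this is so for every mass if \eqref{old} holds with
$\alpha>1/3$.
\end{itemize}
\end{theorem}

\begin{proof} The proof has four steps.

\step{Step 1: energy-dissipation balance}
Let $\vv\in C_{\rm w}(I;L^2)\cap L^q(I;\cV)$, let $\varrho$ be transported by
$\vv$, and suppose that $\mm\in W^{1,q'}(I;\cV^*)$. We claim that $K$ is
absolutely continuous and
\begin{equation}\label{kin}
K'=\langle\partial_t\mm,\vv\rangle-\int_\Omega\varrho\,\vv\otimes\vv:\ee(\vv)\dd x .
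\end{equation}
For a.a.\ $t$ and $s=t+h$, an algebraic identity and \eqref{cont} give
\[
K(s)-K(t)=\Big\langle\mm(s)-\mm(t),\frac{\vv(s)+\vv(t)}2\Big\rangle
-\frac12\int_\Omega\Big(\int_t^s\mm\Big)\cdot\nabla\big(\vv(s)\cdot\vv(t)\big)\dd x .
\]
Divide by $h$ and let $h\to0$. Since $q>2$, the right-hand side converges in
$L^1_{\rm loc}(0,T)$, and \eqref{kin} follows in the sense of distributions.
So $K$ agrees a.e.\ with an absolutely continuous function $\widetilde K$.

Fix $t\in I$. As $\|\vv\|_\cV^q$ is integrable, there are $t_j\to t$ with
$K(t_j)=\widetilde K(t_j)$ and $|t_j-t|\,\|\vv(t_j)\|_\cV^q\to0$. Write
\[
2K(t_j)=\int_\Omega\mm(t)\cdot\vv(t_j)\dd x+\langle\mm(t_j)-\mm(t),\vv(t_j)\rangle .
\]
The first term tends to $2K(t)$. The second is at most
$C|t_j-t|^{1/q}\|\vv(t_j)\|_\cV$. Hence $K(t)=\widetilde K(t)$, and the claim is
proved.

For a weak solution, \eqref{kin} says that $K'=-\cD(\vv,\vv)-\cF(\vv)$. With
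$J_0=J(0)$ and $\varrho_0=\varrho(0)$, a change of variables gives
\[
U=\int_\Omega\frac{\ph(\xxi_0,J_0\det\nabla Y_t)}{J_0}\dd x,\qquad
W=\frac G2\iint\frac{\varrho_0(x)\varrho_0(z)}{|Y_tx-Y_tz|}\dd x\dd z .
\]
Differentiating under the integrals, which needs no regularity in $X$, we get
$(U-W)'=\cF(\vv)-\int_\Omega\varrho\nabla V_\ext\cdot\vv\dd x$. Now (ii) follows
from \eqref{cont} with $\psi=V_\ext$.

\step{Step 2: semi-Galerkin approximation}
Take nested finite-dimensional spaces $\cV_k$ with dense union in $\cV$. Let
$T\le1$, and let $\bar\vv\in C(I;\cV_k)$ satisfy
$\int_I\|\bar\vv\|_\cV\dd t\le1$. Bars denote the quantities generated by the
flow of $\bar\vv$. Then $\bar J^{\pm1}$, $\bar\varrho^{\pm1}$, and $\bar p$ are
bounded by constants independent of $k$ and $\bar\vv$. Consider the ordinary
differential equation
\begin{equation}\label{gal}
\int_\Omega\bar\varrho\big(\partial_t\vv+(\bar\vv\cdot\nabla)\vv\big)\cdot\ww\dd x
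+\bar\cD(\vv,\ww)+\bar\cF(\ww)=0\qquad(\ww\in\cV_k),
\end{equation}
where $\vv(0)$ is the $L^2$-projection of $\vv_0$ onto $\cV_k$. It is locally
Lipschitz in $\vv$, and continuous in $t$ by Lemma~\ref{lem-flow}(iii).
Testing by $\vv$ gives
\[
\ddt\int_\Omega\frac{\bar\varrho}2|\vv|^2\dd x+\bar\cD(\vv,\vv)\le C\|\vv\|_\cV .
\]
By \eqref{korn} and the Young and Gronwall inequalities, the solution exists on
$I$ and
\begin{equation}\label{apr}
\sup_I\|\vv\|_2^2+\int_I\|\vv\|_\cV^q\dd t\le C_0 .
\end{equation}
The constant $C_0$ depends on the initial data only through bounds for
$\|\vv_0\|_2$ and $J_0^{\pm1}$.

Fix $T\le1$ with $T^{1/q'}C_0^{1/q}\le1$. Then $\bar\vv\mapsto\vv$ maps the closed
convex subset of $C(I;\cV_k)$ defined by \eqref{apr} into itself. Its values
are equi-Lipschitz in time. It is continuous by Lemma~\ref{lem-flow} and the
uniqueness for \eqref{gal}. The Schauder theorem provides a fixed point
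$\vv_k$. By \eqref{cont}, $\vv_k$ satisfies \eqref{weak} for all $\ww\in\cV_k$.

\step{Step 3: limit passage}
Along a subsequence, $\vv_k\to\vv$ weakly in $L^q(I;\cV)$ and weakly* in
$L^\infty(I;L^2)$. By Lemma~\ref{lem-flow}, the functions $\varrho_k$, $p_k$, and
$\nu_i^{\xxi_k}$ converge to those generated by $\vv$, boundedly and in every
$L^r(\Omega)$ with $r<\infty$, at each time. Hence $\cF_k\to\cF$ in
$L^{q'}(I;\cV^*)$.

The momenta $\mm_k$ are bounded in $L^\infty(I;L^2)$, and
$t\mapsto\int_\Omega\mm_k\cdot\ww\dd x$ is equicontinuous for each
$\ww\in\bigcup_j\cV_j$. Therefore $\mm_k\to\mm=\varrho\vv$ in
$C_{\rm w}(I;L^2)$. We take for $\vv$ the weakly continuous representative
$\mm/\varrho$. As $L^2$ is compactly embedded in $\cV^*$, we have
$\int_I\langle\mm_k,\vv_k\rangle\dd t\to\int_I\langle\mm,\vv\rangle\dd t$.
Expanding $\iint\varrho_k|\vv_k-\vv|^2$ shows that $\vv_k\to\vv$ strongly in
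$L^2(I\times\Omega)$.

Let $\Sigma$ be a weak $L^{q'}$-limit of
$\Sigma_k=\nu_2^{\xxi_k}|\nabla\ee(\vv_k)|^{q-2}\nabla\ee(\vv_k)$. In the limit we
obtain \eqref{weak} with $\Sigma$ in place of the hyperstress, so \eqref{kin}
applies. Compare it with the Galerkin equation tested by $\vv_k$. The terms
$K_k(0)$ and $\int_I\cF_k(\vv_k)\dd t$ converge, while $K_k(T)$ and the
$\nu_1$-dissipation are lower semicontinuous. Consequently
\[
\limsup_{k\to\infty}\iint\Sigma_k\cdot\nabla\ee(\vv_k)\le\iint\Sigma\cdot\nabla\ee(\vv).
\]
By uniform monotonicity,
\[
c\iint|\nabla\ee(\vv_k-\vv)|^q\le\iint\big(\Sigma_k
-\nu_2^{\xxi_k}|\nabla\ee(\vv)|^{q-2}\nabla\ee(\vv)\big)\cdot\nabla\ee(\vv_k-\vv),
\]
and the upper limit of the right-hand side is nonpositive. This identifies
$\Sigma$, so $(\vv,\xxi)$ is a weak solution on $I$.

\step{Step 4: continuation}
A solution on a compact interval can be prolonged by Steps~2 and~3. A maximal
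solution then exists by Zorn's lemma. The regularity of $\xxi$ follows from
Lemma~\ref{lem-flow}(i), and (i) is proved.

Suppose that $T_*<\infty$ and that $U-W$ is bounded below along a sequence
$t_j\to T_*$. Then \eqref{bal} gives $\int_0^{T_*}\cD(\vv,\vv)\dd t<\infty$. By
\eqref{korn}, $\ee(\vv)\in L^1(0,T_*;L^\infty)$, so $J^{\pm1}$ is bounded. It
follows that $U$ and $W$ are bounded, and then $K$ is bounded by \eqref{bal}.
Thus $\vv\in L^\infty(0,T_*;L^2)\cap L^q(0,T_*;\cV)$, and
$\partial_t\mm\in L^{q'}(0,T_*;\cV^*)$ by \eqref{weak}. The solution extends to
$[0,T_*]$ and hence beyond. This contradiction proves (iii).

Under \eqref{coer}, inequality \eqref{hls} gives
$U\ge3a\int_\Omega\varrho^{4/3}\dd x-C\ge W-C$. So (iv) follows from (iii).
Finally, \eqref{old} with $\alpha>1/3$ implies the first condition in
\eqref{coer} for every $a$.
\end{proof}

\begin{remark}[{\sl Sharp interfaces}]
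Theorem~\ref{thm-ex} allows the density, the viscosities, and the stored energy
to jump across arbitrary interfaces. The stick condition proposed for this
purpose in \cite[Rem.~5.5]{MRS} is not needed.
\end{remark}

\begin{theorem}[Uniqueness]\label{thm-un}
In addition to \eqref{ass}, let $\nu_1$ and $\nu_2$ be constant, let $\rr$ be
Lipschitz, and let $[\ph]_J'$ be locally Lipschitz on $\bO\times(0,\infty)$.
Assume that $\varrho_\ext=0$, $\vv_0\in\cV$, and $\xxi_0\in W^{2,q}$. Then any two
weak solutions coincide on their common interval of existence.
\end{theorem}

\begin{proof}
We use the standard weak-strong argument, cf.\ \cite{Ger}.

\step{Step 1: a regular solution}
In the Galerkin scheme, choose $\cV_1\ni\vv_0$ and omit the index $k$. Now
$\varrho$ and $p$ are bounded in $L^\infty(I;W^{1,q})$, so
$|\cF(\ww)|\le C\|\ww\|_2$. Testing \eqref{gal} by $\uu=\partial_t\vv$ gives
\[
\int_\Omega\varrho|\uu|^2\dd x+\ddt\int_\Omega\frac{\nu_1}2|\ee(\vv)|^2
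+\frac{\nu_2}q|\nabla\ee(\vv)|^q\dd x\le C(1+\|\vv\|_\cV)\|\uu\|_2 .
\]
Hence $\uu$ is bounded in $L^2(I;L^2)$ and $\vv$ in $L^\infty(I;\cV)$.
Consequently $\partial_t\varrho$ and $\partial_tp$ are bounded in
$L^\infty(I;L^q)$, and $|(\partial_t\cF)(\ww)|\le C\|\ww\|_{H^1}$.

Differentiate \eqref{gal} in time and test by $\uu$. The $\nu_2$-term is
nonnegative by convexity. The term $\int_\Omega\partial_t\varrho\,|\uu|^2\dd x$
is bounded by $\|\partial_t\varrho\|_3\|\uu\|_2\|\uu\|_6$. We obtain
\[
\ddt\int_\Omega\frac\varrho2|\uu|^2\dd x+\nu_1\|\ee(\uu)\|_2^2
\le C(1+\|\uu\|_2)\|\uu\|_{H^1}.
\]
After multiplication by $t$, the Korn inequality bounds $\sqrt t\,\uu$ in
$L^2(I;H^1)$. The limit solution therefore satisfies
$\vv\in H^1(I;L^2)\cap L^\infty(I;\cV)$ and $\sqrt t\,\dot\vv\in L^2(I;L^3)$.

\step{Step 2: comparison}
Let $(\tilde\vv,\tilde\xxi)$ be any weak solution with the same data, and now
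put $\uu=\tilde\vv-\vv$. For $\tilde\vv$, use \eqref{kin}, \eqref{weak2} with
$\ww=\vv$, and \eqref{cont} with $\psi=|\vv|^2/2$. Combine these with the
equation for $\vv$ tested by $\uu$. By monotonicity,
\[
\ddt\int_\Omega\frac{\tilde\varrho}2|\uu|^2\dd x+\nu_1\|\ee(\uu)\|_2^2
\le\int_\Omega(\varrho-\tilde\varrho)\dot\vv\cdot\uu
-\tilde\varrho\,(\uu\cdot\nabla)\vv\cdot\uu\dd x+(\cF-\tilde\cF)(\uu).
\]
The differences $\tilde\xxi-\xxi$ and $\log\tilde J-\log J$ are transported by
$\tilde\vv$, with sources $-(\uu\cdot\nabla)\xxi$ and
$\dv\uu-\uu\cdot\nabla\log J$. Both sources are bounded in $L^2$ by
$C\|\uu\|_{H^1}$. Hence
\[
\|\tilde\varrho-\varrho\|_2^2+\|\tilde p-p\|_2^2+\|\nabla\tilde V-\nabla V\|_2^2
\le Ct\int_0^t\|\uu\|_{H^1}^2\dd s .
\]
For $y(t)=\|\uu(t)\|_2^2+\int_0^t\|\uu\|_{H^1}^2\dd s$ we arrive at
$y(t)\le C\int_0^t(1+s\|\dot\vv\|_3^2)\,y\dd s$. So $y=0$.

The state at time $T$ again satisfies the hypotheses. The length $T$ can be
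chosen uniformly along a given solution on a compact interval, so iteration
concludes the proof.
\end{proof}

\section{Gravitational collapse}\label{sec-col}

In this section \eqref{ass} holds, $\varrho_\ext=0$, and $\partial\Omega$ is
smooth. We assume that
\begin{equation}\label{dom}
\text{every affine field in $\cV$ is an infinitesimal rigid motion,}
\end{equation}
and denote the space of these fields by $\cR$. Condition \eqref{dom} holds for
balls. It also holds, with $\cR=\{0\}$, for every domain that is not an affine
image of a solid of revolution. Indeed, the flow of an affine tangent field
preserves the centroid and the second moments of $\Omega$, so it is conjugate
to a group of rotations.

The material is supposed to satisfy
\begin{equation}\label{soft}
\epsilon J^{-\alpha}-C(1+J)\le-3J[\ph]_J'(X,J)\le\vartheta\ph(X,J)+C(1+J)
\end{equation}
for all $(X,J)$, in one of the following cases:
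\begin{itemize}
\item[(a)] $\epsilon>0$, $\alpha=\frac13$, and $\vartheta=1$;
\item[(b)] $\epsilon>0$, $\frac{q+1}{3q+5}<\alpha<\frac13$, and $0<\vartheta<1$;
\item[(c)] $\epsilon=0$, $\vartheta=1$, $\Omega$ is a ball centred at the origin,
and the solution under consideration has a radial density at all times.
\end{itemize}
A polytrope with $\gamma>1$ satisfies \eqref{soft} with $\alpha=\gamma-1$ and
$\vartheta=3\alpha$. We put
\[
\kappa=\frac{1-3\alpha}{5\alpha-1}\ \text{ in case (b)},\qquad
\kappa=0\ \text{ otherwise},\qquad \beta=\frac{1-\kappa q}{q-1}.
\]
The lower bound on $\alpha$ in (b) says precisely that $\beta>0$.

\begin{theorem}[Collapse in finite time]\label{thm-col}
There are $\Lambda,C,c>0$, depending only on $\Omega$, $q$, $G$, $M$, and the
material, with the following property. Every maximal weak solution with
\[
E(0)\le-\Lambda\qquad\text{and}\qquad
\int_\Omega\varrho_0\vv_0\cdot\bm r\dd x=0\quad\text{for all }\bm r\in\cR
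\]
satisfies $T_*\le C|E(0)|^{-\beta}$. Moreover, for all $t<T_*$,
\begin{equation}\label{rates}
W(t)\ge c\,(T_*-t)^{1-q}\qquad\text{and}\qquad|E(t)|\le C(T_*-t)^{-1/\beta}.
\end{equation}
In particular, $\|\varrho(t)\|_\infty\to\infty$ as $t\to T_*$.
\end{theorem}

Fix a smooth function $f$ on $\R^3$ with $|\nabla f|\le1$ everywhere, and with
$f=0$ and $\nabla f=\nn$ on $\partial\Omega$. Put $Q=\nabla f\otimes\nabla f$ and
$P=\Id-Q$. Fix $\delta_0\in(0,1]$ such that the nearest-point projection $\pi$
onto $\partial\Omega$ is smooth up to distance $3\delta_0$. Inequalities
between symmetric matrices are meant in the sense of quadratic forms.

\begin{lemma}[Dilations at moving points]\label{lem-dil}
Let $y_1,\dots,y_N:[0,1]\to\bO$ be $\delta_0$-Lipschitz curves. There is a field
$\ww:[0,1]\times\bO\to\R^3$ with $\ww\cdot\nn=0$ on $\partial\Omega$ and
\[
\ee(\ww)\le\Id\ \text{ everywhere},\qquad
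\ee(\ww)(s,y_i(s))=\Id\ \text{ for all $i$ and $s$}.
\]
The functions $\ww$ and $\nabla\ww$ are bounded and Lipschitz in $(s,x)$, with a
constant $C_N$ depending only on $N$ and $\Omega$.
\end{lemma}

The essential point is that $C_N$ does not depend on the mutual distances of
the curves, nor on their distances from the boundary.

\begin{proof}
For each curve that starts within distance $2\delta_0$ of $\partial\Omega$, put
the \emph{boundary curve} $\pi\circ y_i$ at the beginning of the list. Relabel,
and set
\[
r_i(s,x)=\min\{\delta_0,|x-y_1(s)|,\dots,|x-y_i(s)|\},\qquad r_0=\delta_0 .
\]
If $y_{i+1}$ is one of the original curves, then
\begin{equation}\label{far}
r_i(s,y_{i+1}(s))\le\operatorname{dist}(y_{i+1}(s),\partial\Omega).
\end{equation}
We construct, by induction, tangent fields $\ww_i$ with the stated regularity
such that $Z_i=\Id-\ee(\ww_i)$ satisfies $Z_i\ge r_i\Id$ and vanishes on
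$y_1,\dots,y_i$. We start with $\ww_0=0$. Constants may depend on $i$.

Given $\ww_i$, write $y=y_{i+1}(s)$, $d=r_i(s,y)$, and $S=Z_i(s,y)$. These are
Lipschitz functions of $s$, and $d\,\Id\le S\le Cd\,\Id$. For an original curve
put $B(x,y,S)=S$. For a boundary curve put
\[
B(x,y,S)=P(x)S\big(\Id+Q(y)\big)+\big(\nn(y)\cdot S\nn(y)\big)\,
\nabla f(x)\otimes\int_0^1\nabla f\big(y+\theta(x-y)\big)\dd\theta .
\]
In both cases $B$ is smooth in $(x,y)$ and linear in $S$, and
\begin{equation}\label{B}
\operatorname{sym}B(y,y,S)=S,\qquad B(y,y,\Id)=\Id .
\end{equation}
For a boundary curve this follows from $B(y,y,S)=PSP+2PSQ+QSQ$. In that case
the field $x\mapsto B(x,y,S)(x-y)$ is also tangent to $\partial\Omega$, because
$f(x)=f(y)=0$ there.

For $R\ge e$, choose $\chi_1,\chi_2\in C^{1,1}([0,\infty);[0,1])$ such that
\begin{align*}
&\chi_1=1\text{ on }[0,1],\quad\chi_1=0\text{ on }[R,\infty),\quad|\varsigma\chi_1'(\varsigma)|\le2/\log R,\\
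&\chi_2(\varsigma)=2\varsigma-\varsigma^2\text{ on }[0,1],\quad\chi_2=1\text{ on }[1,R],\quad
\chi_2=0\text{ on }[2R,\infty),\quad|\varsigma\chi_2'(\varsigma)|\le4 .
\end{align*}
Let $0<\eta\le1/(4R)$ and $\varsigma=|x-y|/(\eta d)$. Define
$\ww_{i+1}=\ww_i+\bm b$, where
\[
\bm b=\Big(\chi_1(\varsigma)B(x,y,S)-\frac d8\,\chi_2(\varsigma)B(x,y,\Id)\Big)(x-y)
\]
if $d>0$, and $\bm b=0$ if $d=0$. The field $\bm b$ vanishes for $|x-y|\ge d/2$.
So it does not affect the earlier curves, and by \eqref{far} it is tangent in
both cases. By \eqref{B}, $Z_{i+1}(s,y)=0$.

Let $\omega=(x-y)/|x-y|$. For $0<\varsigma\le2R$ we compute
\begin{align*}
Z_{i+1}(s,x)={}&(1-\chi_1)S-\varsigma\chi_1'\operatorname{sym}\big(B(y,y,S)\,\omega\otimes\omega\big)\\
&+\frac d8\big(\chi_2\Id+\varsigma\chi_2'\,\omega\otimes\omega\big)+O(|x-y|).
\end{align*}
The error term includes $Z_i(s,x)-S$, and its constant is independent of $R$
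and $\eta$. The sum of the explicit terms is at least
\[
\frac{d\varsigma}8\,\Id\ \text{ for }\varsigma\le1,\qquad
\Big(\frac d8-\frac{Cd}{\log R}\Big)\Id\ \text{ for }1\le\varsigma\le R,\qquad
\frac d2\,\Id\ \text{ for }R\le\varsigma\le2R .
\]
Fix $R$ so that $C/\log R\le1/16$. Then all three bounds are at least
$\frac{d\varsigma}{16R}\Id$, and so
\[
Z_{i+1}(s,x)\ge\Big(\frac1{16R\eta}-C\Big)|x-y|\,\Id\ge|x-y|\,\Id\ge r_{i+1}\Id
\]
once $\eta$ is fixed small enough. Where $\bm b$ vanishes identically we have
$Z_{i+1}=Z_i\ge r_{i+1}\Id$.

It remains to check the regularity. The fields $\Xi_j(z)=\chi_j(|z|/\eta)z$ are
$C^{1,1}$ with compact support, and
\[
\bm b=d\,B(x,y,S)\,\Xi_1\Big(\frac{x-y}d\Big)
-\frac{d^2}8B(x,y,\Id)\,\Xi_2\Big(\frac{x-y}d\Big).
\]
On the support of $\bm b$, the derivatives of $(x-y)/d$ in $s$ and $x$ are
$O(1/d)$. The matrices $B(x,y,S)$ and $d\,B(x,y,\Id)$ are $O(d)$, and they and
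their $x$-gradients are Lipschitz. Hence $\bm b$ and $\nabla\bm b$ have uniformly
bounded derivatives in $(s,x)$ where $d>0$. Both are $O(d)$, so they are
Lipschitz across the set $\{d=0\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-col}] The proof has seven steps.

\step{Step 1: control of the velocity}
Put $\Gamma(t)=\|\nabla\ee(\vv(t))\|_q$. By \eqref{dom}, the kernel of $\nabla\ee$
in $\cV$ is $\cR$. By \eqref{korn} and the usual compactness argument, for
a.a.\ $t$ there is $\bm r\in\cR$ with $\|\vv(t)-\bm r\|_\cV\le C\Gamma(t)$.

By \eqref{weak} and \eqref{symm}, $\int_\Omega\varrho\vv\cdot\bm r\dd x$ is
conserved for each $\bm r\in\cR$, so it is zero. Therefore
$2K=\int_\Omega\varrho\vv\cdot(\vv-\bm r)\dd x\le C\sqrt K\,\Gamma$. Together
with \eqref{bal}, this gives
\begin{equation}\label{Gam}
\sqrt K+\|\ee(\vv)\|_\infty\le C\Gamma,\qquad E'\le-c\,\Gamma^q\qquad\text{a.e.}
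\end{equation}
Dividing \eqref{soft} by $J$, we also get
\begin{equation}\label{soft2}
3p\ge c\epsilon\varrho^{1+\alpha}-C(1+\varrho),\qquad
3\int_\Omega p\dd x\le\vartheta U+C,\qquad U\ge-C .
\end{equation}

\step{Step 2: test fields}
Fix $t_0<T_*$. Put $A=|E(t_0)|$ in cases (a) and (c), and
$A=\max\{|E(t_0)|,W(t_0)\}$ in case (b). We claim that there are $\Lambda\ge1$,
$c_0>0$, and $C$ with the following property. If $E(t_0)\le-\Lambda$ and the
interval $I_0=[t_0,t_0+\tau]\subset[0,T_*)$ satisfies
\begin{equation}\label{slow}
\tau\int_{I_0}\Gamma^2\dd t\le c_0^2,
\end{equation}
then there is an admissible test field $\ww$ on $I_0$ with
\begin{equation}\label{claim}
\begin{gathered}
\|\ww\|_{C^1(\bO)}\le C,\qquad\|\nabla^2\ww\|_\infty\le CA^\kappa,\qquad
\cF(\ww)\ge c_0A\qquad\text{on }I_0,\\
\int_{I_0}\!\int_\Omega\varrho|\vv||\partial_t\ww|\dd x\dd t\le CA^\kappa\int_{I_0}\Gamma^2\dd t .
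\end{gathered}
\end{equation}
The three cases are treated in Steps 3--5, using the following facts.

By \eqref{slow}, $\int_{I_0}\Gamma\dd t\le c_0$. For small $c_0$, the map
$\Psi_t=Y_t\circ Y_{t_0}^{-1}$ and its inverse are therefore
$2C_\Omega$-Lipschitz for $t\in I_0$. Next, on $I_0$ we have
\begin{equation}\label{WU}
W-U=K-E\ge|E(t_0)| .
\end{equation}
Finally, let $Z=\Id-\ee(\ww)$. Taylor expansion along a path in $\Omega$ of
length at most $2C_\Omega|x-z|$ gives
\[
(\ww(x)-\ww(z))\cdot(x-z)\ge(1-|Z(x)|)|x-z|^2-C\|\nabla^2\ww\|_\infty|x-z|^3 .
\]
Inserting this into \eqref{symm}, we obtain
\begin{equation}\label{vir}
\cF(\ww)\ge W-\int_\Omega p\dv\ww\dd x-\frac G2\int_\Omega|Z|\,\varrho\,\Phi\dd x
-C\|\nabla^2\ww\|_\infty .
\end{equation}

\step{Step 3: the critical case {\rm(a)}}
Let $\mu\in(0,M)$, to be fixed below. For $x\in\bO$, let $R(x)$ be the smallest
radius for which the open ball $B(x,R(x))$ has $\varrho(t_0)$-mass $\mu$. The
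function $R$ is continuous. Choose balls $B_1,B_2,\dots$ from this family one
after another, each of least radius among those disjoint from the previous
ones. The process stops after $N\le M/\mu$ steps. If $B_i$ is the first chosen
ball that meets $B(x,R(x))$, then its radius is at most $R(x)$. So
$B_i\subset B(x,3R(x))$.

Averaging over $B_i$ with weight $\varrho(t_0)$, we find $x_i\in B_i\cap\Omega$
such that the trajectory $y_i(t)=\Psi_t(x_i)$ satisfies
\begin{equation}\label{traj}
\int_{I_0}|y_i'|^2\dd t\le\frac2\mu\int_{I_0}K\dd t\le\frac C\mu\int_{I_0}\Gamma^2\dd t .
\end{equation}
Let $r(t,x)=\min_i|x-y_i(t)|$. We have seen that $r(t_0,x)\le3R(x)$. By the
Lipschitz bounds on $\Psi_t^{\pm1}$, for all $t\in I_0$ and $x\in\Omega$,
\begin{equation}\label{small}
\int_{B_x}\varrho(t)\dd z\le\mu,\qquad\text{where }B_x=B\big(x,r(t,x)/(12C_\Omega^2)\big).
\end{equation}

Put $s(t)=\delta_0^{-1}\sum_i\int_{t_0}^t|y_i'|$. By \eqref{slow} and
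\eqref{traj}, $s\le1$ on $I_0$ if $c_0$ is small in terms of $\mu$. The curves
$y_i$ are $\delta_0$-Lipschitz functions of $s$. Let $\ww$ be the field of
Lemma~\ref{lem-dil}, evaluated at $s(t)$. Then $|\partial_t\ww|\le C_Ns'$. In
view of \eqref{Gam} and \eqref{traj}, only the lower bound on $\cF(\ww)$ in
\eqref{claim} remains to be proved.

Fix $t\in I_0$, and put $\zeta=\operatorname{tr}Z=3-\dv\ww$. Since $Z\ge0$, we
have $|Z|\le\zeta$. The function $\zeta$ is Lipschitz and $\zeta\le C_Nr$, after
enlarging $C_N$. By \eqref{soft2},
\begin{equation}\label{press}
\int_\Omega p\dv\ww\dd x\le U-c_1\int_\Omega\zeta\varrho^{4/3}\dd x+C_N,
\end{equation}
where $c_1>0$ does not depend on $\mu$.

If $z\notin B_x$, then $\zeta(x)\le C_N|x-z|$. If $z\in B_x\cap\Omega$, then
$\zeta(x)\le\min\{\zeta(x),\zeta(z)\}+C_N|x-z|$. Hence
\[
\zeta(x)\Phi(x)\le\int\frac{F_x(z)}{|x-z|}\dd z+C_N,\qquad
F_x(z)=\min\{\zeta(x),\zeta(z)\}\,\varrho(z)\,1_{B_x}(z).
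\]
Let $\mathcal M$ be the Hardy--Littlewood maximal operator. We use Hedberg's
inequality \cite{Hed},
\[
\int\frac{F(z)}{|x-z|}\dd z\le C\|F\|_{L^1}^{2/3}\,\mathcal MF(x)^{1/3}\qquad(F\ge0),
\]
which follows by splitting the integral at
$|x-z|^3=\|F\|_{L^1}/\mathcal MF(x)$. Put $g=\zeta^{3/4}\varrho$. Then
$F_x\le\zeta(x)^{1/4}g$, and $\|F_x\|_{L^1}\le\mu\zeta(x)$ by \eqref{small}.
Therefore
\[
\int_\Omega\zeta\varrho\,\Phi\dd x\le C\mu^{2/3}\int_\Omega g\,(\mathcal Mg)^{1/3}\dd x+C_N
\le C_2\,\mu^{2/3}\int_\Omega\zeta\varrho^{4/3}\dd x+C_N .
\]
The last step uses the H\"older inequality and the maximal theorem in $L^{4/3}$,
and $C_2$ is an absolute constant.

Now fix $\mu$ with $GC_2\mu^{2/3}\le2c_1$. This also bounds $N$. Then
\eqref{WU}, \eqref{vir}, and \eqref{press} give
$\cF(\ww)\ge W-U-C\ge A/2$, provided that $\Lambda$ is large.

\step{Step 4: the softer case {\rm(b)}}
For large $\Lambda$, \eqref{soft2} and \eqref{WU} give $A/2\le W(t_0)\le A$. By
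the Lipschitz bounds on $\Psi_t^{\pm1}$, and by \eqref{soft2} and \eqref{WU}
again, on $I_0$ we have
\[
A/C\le W\le CA,\qquad U\le W,\qquad\int_\Omega\varrho^{1+\alpha}\dd x\le CA .
\]
Let $\eta\in(0,1)$, $\mu=\eta A^{-\kappa}$, and $\ell=\eta\mu$. Constants denoted by
$C$ in this step are independent of $\eta$. With $f_0=f$ and $f_j(x)=x_j$ for
$j=1,2,3$, define
\[
h_j(t,s)=\min\Big\{1,\frac1\mu\int_\Omega\varrho(t,z)\,e^{-|f_j(z)-s|/\ell}\dd z\Big\},
\qquad g_j(t,s)=\int_0^sh_j(t,s')\dd s' .
\]
Direct integration and differentiation, using \eqref{cont}, show that
\[
|g_j|\le2M\eta,\qquad|\partial_sh_j|\le\frac1\ell,\qquad
|\partial_tg_j|\le\frac2\mu\int_\Omega\varrho|\vv|\dd x\le\frac{C\Gamma}\mu .
\]
Consider the field
\[
\ww=P(x)\big(g_1(t,x_1),g_2(t,x_2),g_3(t,x_3)\big)^{\!\top}+g_0(t,f(x))\nabla f(x).
\]
It is tangent, because $g_0(t,0)=0$. For fixed $\eta$, it satisfies all the
upper bounds in \eqref{claim}. With $h_j$ evaluated at $(t,f_j(x))$,
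\[
\nabla\ww=P\operatorname{diag}(h_1,h_2,h_3)+h_0Q+O(\eta).
\]
The matrices $P$ and $Q$ are positive semidefinite, and $P+Q=\Id$. Hence
$-C\eta\le\dv\ww\le3+C\eta$, and \eqref{soft2} gives
\[
\int_\Omega p\dv\ww\dd x\le(1+C\eta)\vartheta W+C .
\]

Let $\Omega_-$ be the set where at least one $h_j(t,f_j(x))$ is less than $1$.
Then $|Z|\le C$ on $\Omega_-$, and $|Z|\le C\eta$ elsewhere. For $x\in\Omega_-$, the
ball $B(x,4\ell)$ has mass at most $e^4\mu$. Tile $\R^3$ by cubes of side $\ell$.
Let $\mathcal Q_i$ be the concentric cubes of side $3\ell$ around those tiles
that meet $\Omega_-$. Each $\mathcal Q_i$ has mass at most $e^4\mu$, and the
$\mathcal Q_i$ overlap at most $27$ times. Put
\[
\sigma_1=\frac{5\alpha-1}{3\alpha}>0,\qquad\sigma_2=\frac1{3\alpha}>1,
\qquad\text{so that }\ \kappa\sigma_1=\sigma_2-1 .
\]
Split the integral defining $\Phi$ at $|x-z|=\ell$. The
Hardy--Littlewood--Sobolev inequality and interpolation between $L^1$ and
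$L^{1+\alpha}$ yield
\begin{align*}
\int_{\Omega_-}\varrho\,\Phi\dd x
&\le\frac{M^2}\ell+C\sum_i\|\varrho\|_{L^{6/5}(\mathcal Q_i)}^2
\le\frac{M^2}\ell+C\mu^{\sigma_1}\sum_i\Big(\int_{\mathcal Q_i}\varrho^{1+\alpha}\dd x\Big)^{\sigma_2}\\
&\le\frac{M^2}\ell+C\mu^{\sigma_1}A^{\sigma_2}=\frac{M^2}\ell+C\eta^{\sigma_1}A .
\end{align*}
Now \eqref{vir} becomes
\[
\cF(\ww)\ge\big(1-\vartheta-C\eta-C\eta^{\sigma_1}\big)W-C\eta^{-2}A^\kappa .
\]
Since $\kappa<1$, the claim follows by fixing first $\eta$ small and then
$\Lambda$ large.

\step{Step 5: the radial case {\rm(c)}}
Let $\Omega=B(0,R_0)$ and $\ww=\chi(|x|)x$, where $\chi$ is smooth and
nonincreasing, $\chi=1$ on $[0,R_0/2]$, and $\chi(R_0)=0$. Then $Z\ge0$, and
$Z=0$ for $|x|\le R_0/2$. By Newton's theorem $\Phi(x)\le M/|x|$, so
$\int_\Omega|Z|\varrho\,\Phi\dd x\le C$. By \eqref{soft2},
$\int_\Omega p\dv\ww\dd x\le U+C$. Hence $\cF(\ww)\ge W-U-C\ge A/2$ for large
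$\Lambda$.

\step{Step 6: the lifespan}
Since $E$ is nonincreasing, $E(t_0)\le-\Lambda$ for every $t_0<T_*$. Put
\[
\lambda=A^{(1-\kappa)/(q-1)}\ge1,\qquad\tau=1/\lambda,
\]
and suppose that $t_0+\tau<T_*$. Assume that
$\int_{I_0}\Gamma^q\dd t\le\delta^q\tau\lambda^q$ for some $\delta\le\min\{c_0,1\}$. Then
$\int_{I_0}\Gamma^j\dd t\le\delta^j\tau\lambda^j$ for $1\le j\le q$. In particular
\eqref{slow} holds, and Step~2 provides a field $\ww$.

By \eqref{Gam}, there are times $t_1$ in the first third of $I_0$ and $t_2$ in
the last third at which $\sqrt K\le C\delta\lambda$. Integrate \eqref{weak2} over
$[t_1,t_2]$ and use \eqref{Gam} and \eqref{claim}:
\[
\frac{c_0}3A\tau\le C\delta\lambda+CA^\kappa\int_{I_0}\big(\Gamma+\Gamma^2+\Gamma^{q-1}\big)\dd t
\le C\delta\,\tau A^\kappa\lambda^{q-1}=C\delta A\tau .
\]
Here we used $\lambda=\tau\lambda^2$ and $q-1\ge2$. This is impossible if $\delta$ is a
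sufficiently small constant. So $\int_{I_0}\Gamma^q\dd t\ge c\tau\lambda^q$, and
\eqref{Gam} gives
\[
|E(t_0+\tau)|\ge|E(t_0)|+c\tau\lambda^q\ge|E(t_0)|\big(1+c\tau|E(t_0)|^\beta\big).
\]
Also $\tau\le|E(t_0)|^{-\beta}$. Therefore
\begin{equation}\label{tele}
|E(t_0)|^{-\beta}-|E(t_0+\tau)|^{-\beta}\ge c\tau .
\end{equation}

Fix $T<T_*$, and iterate $t_0\mapsto t_0+\tau$, starting from $0$. As $A$ is bounded
on $[0,T]$, we pass $T$ after finitely many steps. Sum \eqref{tele} over all
steps but the last, whose length is at most $|E(0)|^{-\beta}$. We obtain
$T\le C|E(0)|^{-\beta}$, and hence the bound on $T_*$.

\step{Step 7: the rates}
Restarting at time $t$ gives the second estimate in \eqref{rates}. By
Theorem~\ref{thm-ex}(iii) and $U\ge-C$, we have $W\to\infty$ as $t\to T_*$. Given
$t$, choose $t'\in(t,T_*)$ with $W(t')=2C_\Omega W(t)$. By
Lemma~\ref{lem-flow}(i) and \eqref{Gam}, $\int_t^{t'}\Gamma\ge c$. On the other
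hand, for large $\Lambda$ we have $W\ge1$, and so
\[
c\int_t^{t'}\Gamma^q\le-E(t')\le W(t')+C\le CW(t).
\]
The H\"older inequality gives $c\le(T_*-t)^{q-1}W(t)$. Finally,
$W\le CM^{5/3}\|\varrho\|_\infty^{1/3}$ by \eqref{hls}.
\end{proof}

\section{The Chandrasekhar threshold}\label{sec-thr}

We keep $\varrho_\ext=0$. Let $\mathcal X$ be the set of orientation-preserving
$C^1$-diffeomorphisms of $\bO$. Each $\xxi\in\mathcal X$ defines a configuration
of mass $M=\int_\Omega\rr\dd X$ and a potential energy $(U-W)[\xxi]$. We call the
problem \emph{globally solvable} if it has a global weak solution for all
$\vv_0\in L^2(\Omega;\R^3)$ and all $\xxi_0\in\mathcal X$.

\begin{theorem}[Inhomogeneous materials]\label{thm-dich}
Let $\Omega$ be smooth and satisfy \eqref{dom}. Let the material satisfy
\eqref{ass} and \eqref{soft} in case {\rm(a)} or {\rm(b)}. Then the problem is
globally solvable if and only if
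\[
\inf_{\xxi\in\mathcal X}(U-W)[\xxi]>-\infty .
\]
\end{theorem}

\begin{proof}
The set $\mathcal X$ is invariant under the evolution. If the infimum is
finite, Theorem~\ref{thm-ex}(iii) applies. Otherwise, take $\vv_0=0$ and
$\xxi_0$ with $(U-W)[\xxi_0]\le-\Lambda$, and apply Theorem~\ref{thm-col}.
\end{proof}

A \emph{polytrope} has constant $\rr$, $\nu_1$, $\nu_2$, and the pressure
$p=a\varrho^\gamma$ with $a>0$. Its stored energy is
\[
\ph(J)=\frac{a\rr^\gamma}{\gamma-1}J^{1-\gamma}\ \text{ if }\gamma>1,\qquad
\ph(J)=-a\rr\log J\ \text{ if }\gamma=1 .
\]

\begin{theorem}[Polytropes]\label{thm-poly}
Suppose either that $\Omega$ is a ball and $\gamma\ge1$, or that $\Omega$ is
smooth, satisfies \eqref{dom}, and $\gamma>\frac{4q+6}{3q+5}$. Then the problem
for the polytrope is globally solvable if and only if
\[
\gamma>\frac43,\qquad\text{or}\qquad\gamma=\frac43\ \text{ and }\ M\le\MCh(a).
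\]
In all other cases there is $\xxi_0\in\mathcal X\cap C^2(\bO;\R^3)$ such that every
weak solution starting from $(0,\xxi_0)$ collapses in finite time.
\end{theorem}

\begin{proof}
Sufficiency is Theorem~\ref{thm-ex}(iv). For the converse, take
$0\le\bar\varrho\in C_c^\infty(\R^3)$ with mass $M$, and let $\overline W$ be its
value of $W$. If $\gamma=4/3$ and $M>\MCh(a)$, the definition of $C_*$ allows us
to choose $\bar\varrho$ with $\overline W>3a\int\bar\varrho^{4/3}\dd x$. Fix
$x_0\in\Omega$, and for small $\varepsilon>0$ put
\[
\varrho_\varepsilon(x)=\frac{1-\varepsilon}{\varepsilon^3}\,
\bar\varrho\Big(\frac{x-x_0}\varepsilon\Big)+\frac{\varepsilon M}{|\Omega|}.
\]
By the theorem of Dacorogna and Moser \cite{DM}, every smooth positive function
on $\bO$ with mean value $1$ is the Jacobian determinant of a
$C^2$-diffeomorphism of $\bO$. So $\varrho_\varepsilon=\rr\det\nabla\xxi_\varepsilon$
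for some $\xxi_\varepsilon\in\mathcal X\cap C^2$.

We have $W[\xxi_\varepsilon]\ge(1-\varepsilon)^2\overline W/\varepsilon$. If
$\gamma=4/3$, then $\varepsilon U[\xxi_\varepsilon]\to3a\int\bar\varrho^{4/3}\dd x$. If
$\gamma<4/3$, then $\varepsilon U[\xxi_\varepsilon]\to0$. In both cases
$(U-W)[\xxi_\varepsilon]\to-\infty$. For $\gamma>\frac{4q+6}{3q+5}$ we conclude by
Theorem~\ref{thm-col}, in case (a) or (b).

It remains to treat a ball centred at $x_0=0$, with $1\le\gamma<4/3$. Choose
$\bar\varrho$ radial, and define $\xxi_\varepsilon(x)=\psi(|x|)x/|x|$ by
$\frac{4\pi}3\rr\psi(r)^3=\int_{B(0,r)}\varrho_\varepsilon\dd x$. This is a smooth
diffeomorphism that produces $\varrho_\varepsilon$. The equations and the data are
invariant under rotations. By Theorem~\ref{thm-un} the weak solution is unique,
so its density is radial. The polytrope satisfies \eqref{soft} with $\epsilon=0$
and $\vartheta=1$, and Theorem~\ref{thm-col} applies in case (c).
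\end{proof}

\begin{remark}[{\sl Other state equations}]
For $\gamma=4/3$, add to $\ph$ any term $\psi(X,J)$ compatible with \eqref{ass}
and such that $|\psi|+|J\psi_J'|\le C(1+J)$. This preserves \eqref{soft} in case
(a) and changes $U$ by a bounded amount. The threshold therefore remains
$M\le\MCh(a)$, and the viscosities may be inhomogeneous. This covers
non-monotone pressures with volumetric phase transitions on a compact range of
densities. It also covers Chandrasekhar's white-dwarf law, given in suitable
units by $p'(\varrho)=\frac43\varrho^{2/3}(1+\varrho^{2/3})^{-1/2}$.
\end{remark}

\begin{remark}[{\sl Open cases}]\label{rem-open}
The classification of polytropes is complete in a ball. In other domains we
have not proved collapse for $1\le\gamma\le\frac{4q+6}{3q+5}$. Nor do we know
whether \eqref{dom}, which fails for non-spherical ellipsoids, can be dropped.
Theorem~\ref{thm-ex} needs neither restriction. All our arguments use the
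hyperviscosity, so they say nothing about the case $\nu_2=0$. We have not
treated the multicomponent model of \cite[Sec.~6]{MRS}.
\end{remark}

\end{document}
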